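\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\title{SoS and Planted Clique: Short Proofs at Degree Four\\
and for the MPW Moments at All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
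\maketitle

\begin{abstract}
The largest clique in $G\sim G(n,\frac12)$ has logarithmic size, yet the
low-degree sum of squares (SoS) relaxations cannot rule out cliques of polynomial
size. Hopkins, Kothari and Potechin proved two lower bounds of this kind. We give
short, self-contained proofs of both, with the clique size $\omega$ imposed as an
exact constraint. For an absolute constant $c>0$, with high probability:
\begin{enumerate}
\item The degree $4$ relaxation is feasible for all $4\le\omega\le c\sqrt n$.
This order is optimal, and was recently reached by Xu, Fu, Qiao and Tao.
\item For $d\ge2$, the degree $2d$ relaxation is feasible for all
$2d\le\omega\le c\,(n/\log n)^{1/(d+1)}$.
\end{enumerate}
We use the known certificates and simplify their analysis. The moment matrix is
never split into eigenspaces, and its lower-degree entries are never computed. At
degree four, positivity is a weighted sum of three inequalities, which follow
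from a single norm bound. At higher degrees, conditioning reduces the problem to
an estimate on four vertices that the degree four proof already uses.
\end{abstract}

\tableofcontents

\section{Introduction}

In the planted clique problem \cite{Jer92,Kuc95}, a clique on $\omega$ vertices
is added to a random graph $G\sim G(n,\frac12)$ and the task is to find it. The
clique stands out once $\omega\gg\log n$, but the known polynomial time algorithms
need $\omega=\Omega(\sqrt n)$ \cite{AKS98}. Part of the evidence that this gap is
real comes from the sum of squares (SoS) hierarchy. One shows that its relaxation
of the statement ``$G$ has an $\omega$-clique'' is feasible even when nothing has
been planted.

Meka, Potechin and Wigderson \cite{MPW15} did this at degree $2d$ for $\omega$
about $n^{1/2d}$, and Deshpande and Montanari \cite{DM15} reached about $n^{1/3}$
at degree four. The main theorem of Hopkins, Kothari and Potechin \cite{HKP15}
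raises the degree four bound to $\sqrt n/\polylog n$; see also the independent
work of Raghavendra and Schramm \cite{RS15} and the merged paper \cite{HKPRS18}.
Xu, Fu, Qiao and Tao \cite{XFQT26} have since removed the logarithms. Our main
purpose is to give a short proof of the theorem in this sharp form.

\begin{theorem}[Main Theorem 1]\label{thm:four}
There is an absolute constant $c>0$ such that, with probability $1-O(n^{-10})$
over $G\sim G(n,\frac12)$, the degree $4$ SoS relaxation of \eqref{eq:prog} is
feasible for every real $\omega$ with $4\le\omega\le c\sqrt n$.
\end{theorem}

The order $\sqrt n$ cannot be improved, since the Lov\'asz theta function already
certifies an upper bound of $O(\sqrt n)$ \cite{Juh82}.

The second theorem of \cite{HKP15} says that the certificate of \cite{MPW15}
works at degree $2d$ up to $n^{1/(d+1)}/\polylog n$, for $d=o(\sqrt{\log n})$. The
same tools prove this too, for a wider range of $d$.

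\begin{theorem}[Main Theorem 2]\label{thm:all}
There is an absolute constant $c>0$ such that for every $d=d(n)\ge2$, with
probability $1-O(n^{-10})$ over $G\sim G(n,\frac12)$, the degree $2d$ SoS
relaxation of \eqref{eq:prog} is feasible for every real $\omega$ with
$2d\le\omega\le c\,(n/\log n)^{1/(d+1)}$.
\end{theorem}

With high probability the clique number of $G$ is $O(\log n)$, so these theorems
give the integrality gaps stated in \cite{HKP15}. The only results we use without
proof are Hoeffding's inequality and the $O(\sqrt n)$ bound on the norm of a
random sign matrix.

\section{Technical Overview}

\subsection{The SoS program for Max Clique}

The indicator vectors of $\omega$-cliques in $G=([n],E)$ are the solutions of
\begin{equation}\label{eq:prog}
x_i^2=x_i\quad(i\in[n]),\qquad
x_ix_j=0\quad(i\ne j,\ \{i,j\}\notin E),\qquad
\sum_i x_i=\omega .
\end{equation}
The degree $2d$ relaxation is \emph{feasible} if there is a linear functional
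$\pE$ on polynomials of degree at most $2d$, called a \emph{pseudo-expectation},
such that:
\begin{itemize}
\item $\pE[1]=1$;
\item $\pE[rh]=0$ whenever $r=0$ is an equation of \eqref{eq:prog} and
$\deg r+\deg h\le 2d$;
\item $\pE[p^2]\ge0$ whenever $\deg p\le d$.
\end{itemize}

\subsection{Three inequalities in place of three eigenspaces}

At degree four, choose a weight $w(i,j,k,l)$ on $4$-cliques and let its marginals
define $\pE$. The equations \eqref{eq:prog} then hold exactly. For
$p=\sum f_{ij}x_ix_j$, the value $\pE[p^2]$ is a combination of three quadratic
forms $S_0,S_1,S_2$ in $f$, with coefficients of order $\omega^2$, $\omega$ and
$1$. Here $S_q$ collects the pairs of edges that share $q$ vertices. Let $u$ be
the vector of row averages of $f$. Ignoring constants, we show that
\[
S_0\ \ge\ -\frac{\|u\|_2^2}{\sqrt n}-\frac{\|f\|_2^2}{n},\qquad
S_1\ \ge\ \|u\|_2^2-\frac{\|f\|_2^2}{\sqrt n},\qquad
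S_2\ \ge\ \|f\|_2^2 .
\]
When $\omega\le c\sqrt n$, each loss is covered by a gain further to the right.

For constant weights, $S_0$ contains a cross term that violates the first
inequality. The correction of \cite{HKP15} completes that term to a square.

The forms $S_1$ and $S_2$ involve marginals of $w$, which depend on the whole
graph. We do not estimate the three-vertex marginal entry by entry. Instead we
keep all four vertices, fix two of them, and use the fact that $w$ is then
spectrally close to a rank one matrix in the other two. This one estimate gives
both remaining inequalities.

\subsection{Higher degrees}

At degree $2d$ we use constant weights, so each $S_q$ is a correlation between two
functions of a uniformly random $2d$-clique. We split both functions into their
Efron--Stein components. To bound the correlation of two components we condition
on all but two or all but four vertices. What is left is a problem about edges or
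$4$-cliques in a common neighborhood, and the degree four tools solve it.

\subsection{Related Work}

\paragraph{Other proofs.}
The proof in \cite{HKP15} decomposes the moment matrix along the eigenspaces of
the Johnson scheme and carves a fourth subspace out of the smallest eigenvalue's
eigenspace. It uses representation theory to locate kernels, several trace
computations, and concentration estimates for the lower moments. The proof in
\cite{RS15} treats the optimization version of the program, using the same
eigenspaces and Schur complements.

The closest work to ours is \cite{XFQT26}, which proves Theorem~\ref{thm:four} for
$9\le\omega\le c\sqrt n$ with the correction of \cite{HKP15}. According to the
outline in its introduction, that proof separates an incidence space from its
kernel, retains an exact square, and uses log-free norm bounds for the critical
terms and bounds with polynomial slack for the others. Our proof also retains the
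square. It needs neither the decomposition into subspaces nor the second class of
bounds.

Pseudo-calibration \cite{BHKKMP19} gives $\omega=n^{1/2-o(1)}$ at every constant
degree, and Pang \cite{Pan21} extended this to the exact size constraint. For
$d\ge3$ these much longer arguments give far larger $\omega$ than
Theorem~\ref{thm:all}. At degree four their stated bounds lose more than a
polylogarithmic factor.

\paragraph{Ideas we borrow.}
Defining moments from the top degree down, and reducing positivity to homogeneous
polynomials, are taken from \cite{MPW15}; the moments are a variant of those of
\cite{FK03}. The correction is due to \cite{HKP15,RS15} and answers an obstruction
found by Kelner (see \cite{HKP15}). Bounding graph matrices through random
partitions, traces and disjoint paths is standard \cite{MPW15,HKP15,AMP16}, and
Lemma~\ref{lem:paths} is an easy case of the sharp bounds of \cite{XFQT26}. The
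forms $S_q$ correspond to the swap walks of high-dimensional expanders
\cite{AJT19,DD19}. Lemma~\ref{lem:commute} and the approximate Efron--Stein
decomposition come from that literature \cite{DD19,GLL22}. We prove each of these
tools in the form we need.

\paragraph{Overview of the Rest of the Paper.}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:op} defines the
certificates, and Section~\ref{sec:tools} proves the norm bound.
Section~\ref{sec:four} proves Theorem~\ref{thm:four}. Section~\ref{sec:all} is
needed only for Theorem~\ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large and $O(\cdot)$ hides absolute constants.
\begin{enumerate}
\item $g$ is the symmetric matrix with $g_{ij}=1$ on edges, $g_{ij}=-1$ on
non-edges, and $g_{ii}=0$.
\item $a$ is twice the adjacency matrix. Thus $a_{ii}=0$, and $a_{ij}=1+g_{ij}$
for $i\ne j$.
\item $\E_{i,j,\dots}$ is the average over independent uniform indices in $[n]$.
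For a function $v$ on $[n]^r$, we put $\|v\|_2^2=\E v^2$.
\item $\|M\|$ is the spectral norm. If the rows and columns of $M$ are indexed by
$[n]^r$, then
\begin{equation}\label{eq:bilinear}
\Bigl|\E_{I,J}v_I\,M_{IJ}\,v'_J\Bigr|\le n^{-r}\,\|M\|\,\|v\|_2\,\|v'\|_2 .
\end{equation}
If every row and column of $M$ has absolute sum at most $L$, then $\|M\|\le L$.
\item $(\omega)_t=\omega(\omega-1)\cdots(\omega-t+1)$, and
$x_I=\prod_{i\in I}x_i$. An \emph{ordered clique} is a tuple of distinct, pairwise
adjacent vertices.
\end{enumerate}

\begin{fact}[{\cite[Corollary 4.4.8]{Ver18}}]\label{fact:norm}
For an absolute constant $C_0$, we have $\|g\|\le C_0\sqrt n$ with probability at
least $1-e^{-n}$. In that event also
$\|a-\one\one^\T\|=\|g-\mathrm{Id}\|=O(\sqrt n)$.
\end{fact}

\begin{fact}\label{fact:nbhd}
Let $d\ge2$. With probability $1-O(n^{-10})$, every set of $t\le2d$ vertices has
$2^{-t}n+O(\sqrt{dn\log n})$ common neighbors.
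\end{fact}

The second fact is Hoeffding's inequality for a $\mathrm{Bin}(n-t,2^{-t})$
variable, with a union bound over at most $2n^{2d}$ sets.

\section{The MPW Operator and Its Correction}\label{sec:op}

\begin{definition}\label{def:op}
A \emph{weight} is a symmetric function $w:[n]^{2d}\to\R$ that vanishes off the
ordered cliques and has $\E w>0$. It may take negative values. For distinct
$i_1,\dots,i_t$ with $0\le t\le2d$, put
\[
\pE[x_{i_1}\cdots x_{i_t}]=(\omega)_t\cdot
\frac{\sum_{z_{t+1},\dots,z_{2d}}w(i_1,\dots,i_t,z_{t+1},\dots,z_{2d})}
{\sum_z w(z)} .
\]
Extend $\pE$ to all polynomials of degree at most $2d$ by linearity and the rule
$x_i^2\mapsto x_i$.
\end{definition}

The \emph{MPW operator} is the case where $w$ is constant on ordered cliques. The
\emph{corrected operator} is the case $d=2$ with
\begin{equation}\label{eq:w}
w(i,j,k,l)=a_{ij}a_{ik}a_{il}a_{jk}a_{jl}a_{kl}\,(1+\tau_{ijkl}),\qquad
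\tau_{ijkl}=\frac1{\sqrt n}\sum_{s}g_{si}g_{sj}g_{sk}g_{sl}.
\end{equation}
For $f:[n]^d\to\R$ and $0\le q\le d$, define
\[
S_q=\E_{z\in[n]^{2d}} w(z)\,f(z_1,\dots,z_d)\,
f(z_1,\dots,z_q,z_{d+1},\dots,z_{2d-q}),
\qquad
\lambda_q=\binom dq^2q!\,(\omega)_{2d-q}.
\]

\begin{lemma}\label{lem:reduce}
Let $w$ be a weight and $\omega\ge2d$. Suppose $\sum_{q=0}^d\lambda_qS_q\ge0$ for
every symmetric $f$ that vanishes off the ordered $d$-cliques. Then $\pE$ is a
degree $2d$ pseudo-expectation for \eqref{eq:prog}.
\end{lemma}

\begin{proof}
Normalization and the first two families of equations hold by construction. For a
set $I$ with $|I|<2d$, the definition gives
$\sum_{j\notin I}\pE[x_Ix_j]=(\omega-|I|)\,\pE[x_I]$, which is the size
constraint.

Let $\deg p\le d$. Make $p$ multilinear, repeatedly replace each $x_I$ with
$|I|<d$ by $(\omega-|I|)^{-1}\sum_{j\notin I}x_Ix_j$, and delete the monomials
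that are not cliques. By the constraints, each step adds to $p$ a polynomial $r$
of degree at most $d$ with $\pE[rh]=0$ for all $h$ of degree at most $d$. So
$\pE[p^2]$ does not change, and we may assume $p=\sum_{I\in[n]^d}f(I)\,x_I$ with
$f$ as in the statement. Two ordered $d$-cliques can share exactly $q$ vertices in
$\binom dq^2q!$ patterns. By symmetry each pattern contributes
$(\omega)_{2d-q}S_q/\E w$ to $\pE[p^2]$.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{A Norm Bound from Disjoint Paths}

A \emph{shape} is a graph $H$ on $h$ vertices with two lists $U,V$, each of $r$
distinct vertices. The lists may overlap. The matrix of the shape is indexed by
$[n]^r$ and has entries
\[
M_H(I,J)=\sum_{\phi}\ \prod_{\alpha\beta\in E(H)}g_{\phi(\alpha)\phi(\beta)},
\]
where $\phi$ runs over injections of the vertices of $H$ into $[n]$ with
$\phi(U)=I$ and $\phi(V)=J$.

\begin{lemma}\label{lem:paths}
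Suppose $h\le5$ and the vertices of $H$ can be partitioned into $r$ paths of $H$,
each starting in $U$ and ending in $V$. A single vertex of $U\cap V$ counts as a
path. Then $\|M_H\|=O(n^{(h-r)/2})$ with probability at least $1-n^{-10}$.
\end{lemma}

\begin{proof}
Let $\chi$ color each element of $[n]$ independently with a uniformly random
vertex of $H$. Define $M_\chi$ like $M_H$, keeping only those $\phi$ with
$\chi(\phi(\alpha))=\alpha$ for all $\alpha$. Then $M_H=h^h\E_\chi M_\chi$.

Fix $\chi$ and put $t=\lceil\log_2n\rceil$. Each term in the expansion of
$\Tr(M_\chi M_\chi^\T)^t$ is a product, over the edges $\alpha\beta$ of $H$, of a
monomial in the signs between the color classes $\alpha$ and $\beta$. These
monomials are independent, and each has expectation $0$ or $1$. Hence deleting an
edge of $H$ cannot decrease $\E_G\Tr(M_\chi M_\chi^\T)^t$.

Delete every edge that is not on one of the paths, leaving $h-r$ edges. Up to
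zero rows and columns and a reordering of coordinates, the matrix is now a tensor
product with one factor for each path. That factor is a product of submatrices of
$g$, one for each edge of the path (an identity matrix if there is no edge). So
the matrix has norm at most $\|g\|^{h-r}$. Using Fact~\ref{fact:norm} and the
trivial bound $\|g\|\le n$, we get for the original $M_\chi$
\[
\E_G\|M_\chi\|^{2t}\le n^r\,\E_G\|g\|^{2t(h-r)}\le2n^r\,(C_0\sqrt n)^{2t(h-r)} .
\]
Since $n^r\le2^{rt}$, averaging over $\chi$ with the triangle inequality gives
$(\E_G\|M_H\|^{2t})^{1/2t}=O(n^{(h-r)/2})$. By Markov's inequality, $\|M_H\|$
exceeds $2^5$ times this moment with probability at most $2^{-10t}\le n^{-10}$.
\end{proof}

\emph{From now on we fix a graph $G$ that satisfies Facts~\ref{fact:norm}
and~\ref{fact:nbhd}, and Lemma~\ref{lem:paths} for each of the finitely many
shapes it covers.} This has probability $1-O(n^{-10})$. The rest of the argument
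is deterministic.

\subsection{The Edges Between Two Pairs}

For symmetric $n\times n$ matrices $f,f'$ with zero diagonal, put
\[
\Lambda(f,f')=\E_{i,j,k,l}f_{ij}f'_{kl}\,a_{ik}a_{il}a_{jk}a_{jl},\qquad
u_i=\E_jf_{ij},\qquad
b_s=\E_{i,j}f_{ij}\,g_{si}g_{sj},
\]
and define $u',b'$ from $f'$ in the same way.

\begin{lemma}\label{lem:cycle}
For all such $f,f'$,
\[
\Lambda(f,f')=(\E f)(\E f')+4\E_{i,k}u_ig_{ik}u'_k+2\E_s(u_sb'_s+u'_sb_s)
+O(n^{-1})\,\|f\|_2\|f'\|_2 .
\]
\end{lemma}

\begin{proof}
For $B\subseteq\{ik,il,jk,jl\}$, let $g_B$ be the product of the corresponding
entries of $g$. If $i\ne j$ and $k\ne l$, then
\begin{equation}\label{eq:expand}
a_{ik}a_{il}a_{jk}a_{jl}=\one[i,j,k,l\text{ distinct}]\,\sum_Bg_B .
\end{equation}
View each term as a matrix with rows $(i,j)$ and columns $(k,l)$. By
\eqref{eq:bilinear}, a matrix of norm $O(n)$ can be absorbed in the error term.

Seven sets $B$ contain a perfect matching. Their matrices have norm $O(n)$, by
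Lemma~\ref{lem:paths} with $h=4$ and $r=2$. In the other nine terms we drop the
indicator. This changes at most $4n$ entries of each row and column, each by at
most $1$, so the change has norm $O(n)$. These nine sets are the empty set, the
four single edges and the four two-edge stars. They give the three main terms, in
that order.
\end{proof}

\section{Analyzing the Corrected Degree-4 Operator}\label{sec:four}

In this section $d=2$, $w$ is given by \eqref{eq:w}, and $f$ is a symmetric matrix
supported on the edges of $G$. Note that $a_{ij}f_{ij}=2f_{ij}$.

\begin{lemma}\label{lem:three}
We have $\E w>0$, and for an absolute constant $C$,
\begin{align}
S_0&\ge-Cn^{-1/2}\|u\|_2^2-Cn^{-1}\|f\|_2^2,\label{eq:S0}\\
S_1&\ge\|u\|_2^2-Cn^{-1/2}\|f\|_2^2,\label{eq:S1}\\
S_2&\ge\|f\|_2^2.\label{eq:S2}
\end{align}
\end{lemma}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
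For $\omega\ge4$, Lemma~\ref{lem:three} gives
\begin{align*}
\frac1{(\omega)_2}\sum_q\lambda_qS_q
&=(\omega-2)(\omega-3)S_0+4(\omega-2)S_1+2S_2\\
&\ge(\omega-2)\Bigl(4-\frac{C\omega}{\sqrt n}\Bigr)\|u\|_2^2
+\Bigl(2-\frac{4C\omega}{\sqrt n}-\frac{C\omega^2}{n}\Bigr)\|f\|_2^2 .
\end{align*}
This is nonnegative when $\omega\le c\sqrt n$ and $c$ is small. Now apply
Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Disjoint Pairs: Proof of (\ref{eq:S0})}

By definition,
\[
\tfrac14S_0=\Lambda(f,f)
+\E_{i,j,k,l}f_{ij}f_{kl}\,a_{ik}a_{il}a_{jk}a_{jl}\,\tau_{ijkl}.
\]
Expand the last term by \eqref{eq:expand}. On distinct indices,
$\sqrt n\,\tau g_B$ is the matrix of the shape formed by $B$ and a fifth vertex
$s$ joined to the other four. (Summands of $\tau$ with $s\in\{i,j,k,l\}$ vanish.)
If $B$ is nonempty, say $ik\in B$, then the paths $i\,k$ and $j\,s\,l$ partition
the vertices. By Lemma~\ref{lem:paths} this term has norm
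$n^{-1/2}\cdot O(n^{3/2})=O(n)$.

For $B=\emptyset$ we drop the indicator, and the change again has norm $O(n)$. To
see this, fix $i,j$. The vector $(\tau_{ijil})_l$ is $n^{-1/2}g$ applied to a
vector with entries in $[-1,1]$. So it has Euclidean length $O(\sqrt n)$ and
absolute sum $O(n)$. The other three ways for the pairs to overlap are identical,
so the added entries have absolute row and column sums $O(n)$.

What remains is $\E f_{ij}f_{kl}\tau_{ijkl}=\sqrt n\,\|b\|_2^2$. Together with
Lemma~\ref{lem:cycle}, this gives
\[
\tfrac14S_0=(\E f)^2+4\E_{i,k}u_ig_{ik}u_k
+\Bigl(4\E_su_sb_s+\sqrt n\,\|b\|_2^2\Bigr)+O(n^{-1})\|f\|_2^2 .
\]
The first term is nonnegative. The second is $O(n^{-1/2})\|u\|_2^2$ by
Fact~\ref{fact:norm}. The third is at least $-4n^{-1/2}\|u\|_2^2$, by completing
the square. \qed

\subsection{Overlapping Pairs: Proof of (\ref{eq:S1}) and (\ref{eq:S2})}

We claim that for all $i\ne j$ and all $v\in\R^n$ with $v_i=v_j=0$,
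\begin{equation}\label{eq:link}
\E_{k,l}v_kv_l\,a_{kl}(1+\tau_{ijkl})=(\E v)^2+O(n^{-1/2})\|v\|_2^2 .
\end{equation}
Take $U=(i,j,k)$, $V=(i,j,l)$ and a fifth vertex $s$ joined to the other four,
with or without the edge $kl$. The paths $i$, $j$ and $k\,s\,l$ partition the
vertices, so both shapes have matrices of norm $O(n)$ by Lemma~\ref{lem:paths}.
The sum of these two matrices is block diagonal, and its $(i,j)$ block is
$(\sqrt n\,a_{kl}\tau_{ijkl})_{k,l\notin\{i,j\}}$. So $(a_{kl}\tau_{ijkl})$ has
norm $O(\sqrt n)$ on these indices. Since $a-\one\one^\T$ also has norm
$O(\sqrt n)$, the claim follows from \eqref{eq:bilinear}.

First take $v_k=a_{ik}a_{jk}$, which is bounded and has $\E v=1+o(1)$ by
Fact~\ref{fact:nbhd}. Then \eqref{eq:link} gives
$\E_{k,l}w(i,j,k,l)=(1+o(1))\,a_{ij}$, uniformly in $i,j$. Hence $\E w>0$ and
$S_2=(2+o(1))\|f\|_2^2$, which proves \eqref{eq:S2}.

Next take $v_k=f_{ik}a_{jk}$. Its mean is $u_i+e_{ij}$, where
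$e_{ij}=\E_k(a_{jk}-1)f_{ik}$. Fact~\ref{fact:norm}, applied to each row of $f$,
gives $\|e\|_2^2=O(n^{-1})\|f\|_2^2$. By the symmetry of $w$ and \eqref{eq:link},
\[
S_1=\E_{i,j,k,l}w(i,j,k,l)\,f_{ik}f_{il}
=4\E_{i,j}a_{ij}(u_i+e_{ij})^2+O(n^{-1/2})\|f\|_2^2 .
\]
Now $(u_i+e_{ij})^2\ge\frac12u_i^2-e_{ij}^2$, and $\E_ja_{ij}\ge\frac12$ for every
$i$ by Fact~\ref{fact:nbhd}. This proves \eqref{eq:S1}, and completes the proofs
of Lemma~\ref{lem:three} and Theorem~\ref{thm:four}. \qed

\begin{remark*}
Some of our degree four moments may be negative, which the relaxation allows. If
nonnegative moments are wanted, replace $\tau$ by $\theta\tau$ with $\theta$ a
small multiple of $1/\sqrt{\log n}$. Then $w\ge0$ with high probability, by
Hoeffding's inequality. The only other change is a factor $1/\theta$ from
completing the square, so the proof works for $4\le\omega\le c\,\theta\sqrt n$.
\end{remark*}

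\section{Analyzing the Degree-\texorpdfstring{$2d$}{2d} MPW Operator}
\label{sec:all}

Put $\gamma=\sqrt{(\log n)/n}$. We write $\alpha\lesssim\beta$ for
$\alpha\le2^{O(d)}\beta$, with an implied constant that does not depend on $c$.
The hypothesis of Theorem~\ref{thm:all} gives $\omega^{d+1}\gamma^2\le c^{d+1}$.
Taking $c$ small, we may therefore assume that each quantity $\lesssim\gamma$
below is at most $\frac12$.

Add vertices one at a time and apply Fact~\ref{fact:nbhd}. This shows that every
ordered $t$-clique extends to an ordered $2d$-clique in
$(1\pm\delta)\prod_{r=t}^{2d-1}2^{-r}n$ ways, where $\delta\lesssim\gamma$. In
particular $2d$-cliques exist. Let $Z=(Z_1,\dots,Z_{2d})$ be a uniformly random
ordered $2d$-clique. Taking ratios of these counts, and enlarging $\delta$ by a
constant factor, we get for disjoint $K,D\subseteq[2d]$
\begin{equation}\label{eq:uniform}
\Pr[Z_D=z_D\mid Z_K]=(1\pm\delta)\prod_{r=|K|}^{|K|+|D|-1}\frac{2^r}{n}
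\qquad\text{whenever $(Z_K,z_D)$ is an ordered clique.}
\end{equation}

For functions $X,Y$ of $Z$, write $\langle X,Y\rangle=\E XY$ and
$\|X\|^2=\E X^2$. Let $P_A$ be conditional expectation given $Z_A$, which is an
orthogonal projection. Scale the MPW weight so that $\E w=1$, and let $f$ be as in
Lemma~\ref{lem:reduce}. Put $m_q=\|P_{[q]}f(Z_1,\dots,Z_d)\|$. Then
$m_0\le\dots\le m_d$ and $S_d=m_d^2$.

\begin{lemma}\label{lem:Sq}
There is $\eta\lesssim\gamma$ such that, for $0\le q<d$,
\[
S_q\ge m_q^2-\eta\,m_{q+1}m_d-\eta^2m_d^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The coefficients are positive and satisfy
\[
\frac{\lambda_q}{\lambda_{q+1}}=\frac{(q+1)(\omega-2d+q+1)}{(d-q)^2}\le d\omega,
\qquad
\frac{\lambda_q}{\lambda_d}=\binom dq\frac{(\omega-d)_{d-q}}{(d-q)!}
\le2^d\omega^d .
\]
The first bound and the AM--GM inequality give
$\lambda_q\eta\,m_{q+1}m_d\le
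\frac12\lambda_{q+1}m_{q+1}^2+\frac12d\omega\lambda_q\eta^2m_d^2$.
So Lemma~\ref{lem:Sq} yields
\[
\sum_{q=0}^d\lambda_qS_q
\ge\tfrac12\lambda_dm_d^2-d\omega\,\eta^2m_d^2\sum_{q<d}\lambda_q
\ge\lambda_dm_d^2\Bigl(\tfrac12-d^22^d\omega^{d+1}\eta^2\Bigr).
\]
The subtracted term is at most $2^{O(d)}c^{d+1}$, which is below $\frac12$ for
small $c$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Two Consequences of Conditioning}

\begin{lemma}\label{lem:commute}
For all $A,B\subseteq[2d]$, we have $\|P_AP_B-P_{A\cap B}\|\lesssim\gamma$.
\end{lemma}

\begin{proof}
First let $A=K\cup\{i\}$ and $B=K\cup\{j\}$, with $i\ne j$ outside $K$. Then
\[
\langle X,(P_AP_B-P_K)Y\rangle=\E\,\Cov(P_AX,P_BY\mid Z_K).
\]
Fix $Z_K$ and write $P_AX=\phi(Z_i)$ and $P_BY=\psi(Z_j)$, where $\phi,\psi$
vanish outside the common neighborhood of $Z_K$. By \eqref{eq:uniform}, the
conditional covariance equals
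\[
4^{|K|}\E_{y,z}\phi(y)\psi(z)\,(a_{yz}-1+\varepsilon_{yz}),
\qquad|\varepsilon_{yz}|\le5\delta .
\]
By Fact~\ref{fact:norm}, its absolute value is
$\lesssim\gamma\|\phi\|_2\|\psi\|_2$. Also
$\|\phi\|_2^2\lesssim\E[(P_AX)^2\mid Z_K]$ by \eqref{eq:uniform}, and likewise for
$\psi$. Cauchy--Schwarz over $Z_K$ now bounds the operator norm by some
$\eta_0\lesssim\gamma$.

In general we prove the bound $|A\setminus B|\,|B\setminus A|\,\eta_0$ by
induction on $|A\triangle B|$. It is trivial for nested sets. In the remaining
cases we may assume $|B\setminus A|\ge2$, taking adjoints if necessary. Remove
from $B$ one element of $B\setminus A$ to get $B'$. Then
\[
P_AP_B-P_{A\cap B}=P_A\,(P_{A\cup B'}P_B-P_{B'})+(P_AP_{B'}-P_{A\cap B'}).
\]
By induction, the two terms have norms at most $|A\setminus B|\,\eta_0$ and
$|A\setminus B|\,(|B\setminus A|-1)\,\eta_0$.
\end{proof}

\begin{lemma}\label{lem:second}
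Let $i,j,k,l\in[2d]$ be distinct, and let $K$ consist of the other positions.
Suppose $X$ is a function of $(Z_K,Z_i,Z_j)$ that is symmetric in $Z_i,Z_j$, and
$Y$ is a function of $(Z_K,Z_k,Z_l)$ that is symmetric in $Z_k,Z_l$. Then
\[
|\langle X,Y\rangle|\lesssim
\bigl(\|P_{K\cup\{i\}}X\|+\gamma\|X\|\bigr)
\bigl(\|P_{K\cup\{k\}}Y\|+\gamma\|Y\|\bigr).
\]
\end{lemma}

\begin{proof}
Fix $Z_K$ and let $N$ be its common neighborhood. Write $X=F(Z_i,Z_j)$ and
$Y=F'(Z_k,Z_l)$, where the symmetric matrices $F,F'$ vanish off the edges inside
$N$. Let $u,b,u',b'$ be the vectors of Lemma~\ref{lem:cycle} for $F,F'$. The four
remaining coordinates of $Z$ are exactly uniform over the ordered $4$-cliques in
$N$, and each has probability $\lesssim n^{-4}$. Hence
$|\E[XY\mid Z_K]|\lesssim|\Lambda(F,F')|$.

We have $|\E F|\le\|u\|_2$. By Cauchy--Schwarz and Fact~\ref{fact:norm}, we also
have $\|b\|_2^2\le\E_{s,z}(\E_yg_{sy}F_{yz})^2=O(n^{-1})\|F\|_2^2$. So
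Lemma~\ref{lem:cycle} gives
\[
|\Lambda(F,F')|=O(1)\,\bigl(\|u\|_2+\gamma\|F\|_2\bigr)
\bigl(\|u'\|_2+\gamma\|F'\|_2\bigr).
\]
By \eqref{eq:uniform}, $\|F\|_2^2\lesssim\E[X^2\mid Z_K]$, and for $y\in N$,
\[
|u_y|\le\bigl|\E[X\mid Z_K,Z_i=y]\bigr|+\delta\E_z|F_{yz}| .
\]
Therefore
$(\|u\|_2+\gamma\|F\|_2)^2\lesssim\E[(P_{K\cup\{i\}}X)^2+\gamma^2X^2\mid Z_K]$,
and likewise for $F'$. Cauchy--Schwarz over $Z_K$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:Sq}}

Let $Q=[q]$, $A=\{q+1,\dots,d\}$ and $A'=\{d+1,\dots,2d-q\}$. Put
$X=f(Z_{Q\cup A})$ and $Y=f(Z_{Q\cup A'})$, so that $S_q=\langle X,Y\rangle$. For
$T\subseteq A$, define
\[
X_T=\sum_{R\subseteq T}(-1)^{|T\setminus R|}P_{Q\cup R}X,
\]
and define $Y_{T'}$ for $T'\subseteq A'$ in the same way. Then $X=\sum_TX_T$ and
$\|X_T\|\lesssim m_d$. Each $X_T$ is a function of $Z_{Q\cup T}$. It is symmetric
in $Z_T$, because $f$ is symmetric and $Z$ is exchangeable. Moreover,
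\begin{equation}\label{eq:kill}
\|P_DX_T\|\lesssim\gamma\,m_d\qquad\text{whenever }T\not\subseteq D .
\end{equation}
Indeed, Lemma~\ref{lem:commute} lets us replace each $P_DP_{Q\cup R}$ by
$P_{D\cap(Q\cup R)}$ at this cost. If $t\in T\setminus D$, the terms for $R$ and
$R\triangle\{t\}$ then cancel. All of this also holds for $Y$.

Now expand $S_q=\sum_{T,T'}\langle X_T,Y_{T'}\rangle$. There are at most $4^d$
terms, of three kinds.
\begin{enumerate}
\item If $T=T'=\emptyset$, then $X_T=Y_{T'}$ by exchangeability, and the term is
$m_q^2$.
\item If $|T|\le1$ and $T'\ne\emptyset$, then $\|X_T\|\le m_{q+1}$. By
\eqref{eq:kill},
\[
|\langle X_T,Y_{T'}\rangle|=|\langle X_T,P_{Q\cup T}Y_{T'}\rangle|
\lesssim\gamma\,m_{q+1}m_d .
\]
The same bound holds with the roles of $T$ and $T'$ exchanged.
\item If $|T|,|T'|\ge2$, choose distinct $i,j\in T$ and distinct $k,l\in T'$.
Lemma~\ref{lem:second} and \eqref{eq:kill} give
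$|\langle X_T,Y_{T'}\rangle|\lesssim\gamma^2m_d^2$.
\end{enumerate}
Summing these bounds proves the lemma. \qed

\begin{thebibliography}{HKPRS18}
\small

\bibitem[AJT19]{AJT19}
V.~L. Alev, F.~G. Jeronimo and M.~Tulsiani.
Approximating constraint satisfaction problems on high-dimensional expanders.
In \emph{FOCS}, 2019. arXiv:1907.07833.

\bibitem[AKS98]{AKS98}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Finding a large hidden clique in a random graph.
\emph{Random Structures \& Algorithms}, 13:457--466, 1998.

\bibitem[AMP16]{AMP16}
K.~Ahn, D.~Medarametla and A.~Potechin.
Graph matrices: norm bounds and applications. arXiv:1604.03423.

\bibitem[BHK+19]{BHKKMP19}
B.~Barak, S.~B. Hopkins, J.~Kelner, P.~K. Kothari, A.~Moitra and A.~Potechin.
A nearly tight sum-of-squares lower bound for the planted clique problem.
\emph{SIAM Journal on Computing}, 48:687--735, 2019.

\bibitem[DD19]{DD19}
Y.~Dikstein and I.~Dinur.
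Agreement testing theorems on layered set systems. In \emph{FOCS}, 2019.

\bibitem[DM15]{DM15}
Y.~Deshpande and A.~Montanari.
Improved sum-of-squares lower bounds for hidden clique and hidden submatrix
problems. In \emph{COLT}, 2015.

\bibitem[FK03]{FK03}
U.~Feige and R.~Krauthgamer.
The probable value of the Lov\'asz--Schrijver relaxations for maximum independent
set. \emph{SIAM Journal on Computing}, 32:345--370, 2003.

\bibitem[GLL22]{GLL22}
T.~Gur, N.~Lifshitz and S.~Liu.
Hypercontractivity on high dimensional expanders. In \emph{STOC}, 2022.

\bibitem[HKP15]{HKP15}
S.~B. Hopkins, P.~K. Kothari and A.~Potechin.
SoS and planted clique: tight analysis of MPW moments at all degrees and an
optimal lower bound at degree four. arXiv:1507.05230, 2015.

\bibitem[HKPRS18]{HKPRS18}
S.~B. Hopkins, P.~K. Kothari, A.~Potechin, P.~Raghavendra and T.~Schramm.
On the integrality gap of degree-4 sum of squares for planted clique.
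\emph{ACM Transactions on Algorithms}, 14(3), 2018.

\bibitem[Jer92]{Jer92}
M.~Jerrum. Large cliques elude the Metropolis process.
\emph{Random Structures \& Algorithms}, 3:347--359, 1992.

\bibitem[Juh82]{Juh82}
F.~Juh\'asz.
The asymptotic behaviour of Lov\'asz' $\vartheta$ function for random graphs.
\emph{Combinatorica}, 2:153--155, 1982.

\bibitem[Ku\v{c}95]{Kuc95}
L.~Ku\v{c}era. Expected complexity of graph partitioning problems.
\emph{Discrete Applied Mathematics}, 57:193--212, 1995.

\bibitem[MPW15]{MPW15}
R.~Meka, A.~Potechin and A.~Wigderson.
Sum-of-squares lower bounds for planted clique.
In \emph{STOC}, pages 87--96, 2015.

\bibitem[Pan21]{Pan21}
S.~Pang. SOS lower bound for exact planted clique.
In \emph{CCC}, LIPIcs 200, pages 26:1--26:63, 2021.

\bibitem[RS15]{RS15}
P.~Raghavendra and T.~Schramm.
Tight lower bounds for planted clique in the degree-4 SOS program.
arXiv:1507.05136, 2015.

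\bibitem[Ver18]{Ver18}
R.~Vershynin. \emph{High-Dimensional Probability}.
Cambridge University Press, first edition, 2018.

\bibitem[XFQT26]{XFQT26}
H.~Xu, S.~Fu, Y.~Qiao and D.~Tao.
Sharp norms from finite structure: graph matrices and structured chaoses.
arXiv:2609.14266, 2026.

\end{thebibliography}

\end{document}
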